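\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\nil}{\operatorname{\mathbf{nil}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{_p^\wedge}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{Homotopy nilpotency in $p$-compact groups\\ beyond the quasi-regular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

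\begin{document}
\maketitle

\begin{abstract}
The homotopy nilpotency class of $\SU(n)$ at a prime $p\ge7$ is known for $n<2p$, where it is at most $3$. We determine it for all but $o(p^2)$ of the integers $n\le p^2$. Away from the jumps it is $\lceil 2/(1-n/p^2)\rceil$. We also show that, at a fixed odd prime, the class of a connected $p$-compact group grows at least linearly with the largest degree of its Weyl group.
\end{abstract}

\section{Introduction}

A compact Lie group becomes homotopy commutative when it is completed at a large prime. McGibbon \cite{Mc} found exactly which primes have this effect on the simply connected simple groups. At the other primes one can measure the failure by iterating the commutator. For a grouplike space $X$, put
$$\gamma_k:X^{k+1}\to X,\qquad (x_0,\ldots,x_k)\mapsto[x_0,[\cdots[x_{k-1},x_k]\cdots]].$$
The homotopy nilpotency class $\nil X$ is the least $k\ge1$ for which $\gamma_k$ is null homotopic, and is $\infty$ if there is none. Recall that a $p$-compact group is the loop space of a connected $p$-complete space, required to have finite mod $p$ cohomology. A connected one has type $(n_1,\ldots,n_l)$, where $n_1\le\cdots\le n_l$, if the $n_i$ are the degrees of its Weyl group.

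\begin{question}
What is the homotopy nilpotency class of a given $p$-compact group?
\end{question}

Kaji and Kishimoto \cite{KK} answered this at the regular primes, where the group is a product of spheres. For the special unitary groups their result reads as follows.

\begin{theorem}[Kaji and Kishimoto \cite{KK}]
Let $n\ge3$. Then $\nil\SU(n)\p$ is $1$ if $p>2n$, is $2$ if $\frac32n<p<2n$, and is $3$ if $n\le p\le\frac32n$.
\end{theorem}

For $p\ge7$, Kishimoto \cite{K} extended the calculation to the quasi-regular range $n<2p$, and Theriault \cite{Th} treated quasi-regular exceptional Lie groups and sporadic $p$-compact groups. The class is at most $3$ in all these cases. In general, Hopkins \cite{Ho} showed that a connected Lie group with torsion free homology has finite class, and Rao \cite{Rao} proved the converse. Neither result estimates the class. Long nontrivial commutators were found by Hamanaka, Kishimoto and Kono \cite{HKK} in $\mathrm{PU}(p)$, but this group has torsion. This leaves the following question.

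\begin{question}
How does the class behave beyond the quasi-regular range? In particular, is $\nil\SU(n)\p$ bounded?
\end{question}

Our first result concerns $n$ up to the order of $p^2$. Put $N_k=(1-\frac2k)\,p(p-2)$.

\begin{theorem}\label{SU}
Let $p\ge5$.
\begin{enumerate}
\item $\nil\SU(n)\p=3$ if $2p\le n\le\frac13p(p-1)$.
\item $\nil\SU(n)\p=k$ if $k\ge4$ and $N_{k-1}+3p\le n\le N_k$.
\item If $n\le p(p-6)$, then
$$\nil\SU(n)\p\le\left\lceil\frac{2p(p-2)}{p(p-2)-n}\right\rceil.$$
\item If $n\ge2p$ and $w=\max\{p-1-\lfloor n/p\rfloor,1\}$, then
$$\nil\SU(n)\p\ge1+\left\lfloor\frac{2p-6}{w}\right\rfloor.$$
\end{enumerate}
\end{theorem}

For $p=101$, for example, the class was known for $n\le201$. By the theorem it is $3$ for $202\le n\le3366$, is $4$ for $3535\le n\le4999$, and is $5$ for $5151\le n\le5999$. Taking $k\le\sqrt p$ in the second statement, we see that the class is determined for all but $O(p^{3/2})$ of the integers $n\le p^2$. In the limit the answer is simple, and it also holds for two other classical families.

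\begin{corollary}\label{limit}
Let $G$ be $\SU(n)$ or, for $n$ even, $\Sp(n/2)$ or $\Spin(n+1)$. Suppose that $p\to\infty$ and $n/p^2\to x>0$.
\begin{enumerate}
\item If $x<1$ and $\frac2{1-x}\notin\Z$, then $\nil G\p=\lceil\frac2{1-x}\rceil$ for large $p$.
\item If $x\ge1$, then $\nil G\p\to\infty$.
\end{enumerate}
\end{corollary}

Our second result has no restriction on the size of the group.

\begin{theorem}\label{linear}
Let $X$ be a connected $p$-compact group of type $(n_1,\ldots,n_l)$. If $p$ is odd, or if $p=2$ and $X=\SU(n)^\wedge_2$, then
$$\nil X>n_l/p^3.$$
\end{theorem}

Thus, at an odd prime, only finitely many simple $p$-compact groups have class below a given number. We do not decide the class in the short intervals where the two bounds of Theorem \ref{SU} differ. We also prove no upper bound for $n>p(p-6)$, so it remains open whether the growth in Theorem \ref{linear} is of the right order.

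In section 2 we convert iterated Samelson products in $\U(n)$ into stable maps between stunted projective spaces. In section 3 we prove two vanishing results for the Adams--Novikov spectral sequence. Section 4 treats the Lie groups and contains the proofs of Theorem \ref{SU} and Corollary \ref{limit}. In section 5 we pass to the exotic groups and finish the proof of Theorem \ref{linear}.

\section{Commutator map and Samelson products}

Spaces and spectra are localized at $p$. Homology is reduced and has coefficients in $\F_p$. If $Y$ is a finite complex and $G$ is a compact connected Lie group, then $[Y,G_{(p)}]\to[Y,G\p]$ is injective, so localization and completion give the same class. The homomorphism $[Y,\SU(n)]\to[Y,\U(n)]$ is also injective, so we may calculate in $\U(n)$.

Put $\CP_a^b=\CP^b/\CP^{a-1}$. By \cite{MNT}, $\Sigma\CP_a^b$ is a wedge of spaces indexed by $i\in\Z/(p-1)$, of which the $i$-th carries the cells of dimension $\equiv2i+1\bmod 2(p-1)$. The splitting comes from a cellular self-map of $\CP^\infty$, so it is stably compatible with the cofibre sequences of stunted projective spaces. We write
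$$A=\Sigma\CP^{n-1}\simeq\bigvee_iA_i,\qquad M=\CP_n^\infty,\qquad W=\U/\U(n).$$
Complex reflections give maps
$$\rho:\Sigma\CP^{n-1}_+\to\U(n),\qquad\rho:\Sigma M\to W.$$
They are $\U(n)$-equivariant for the linear actions on the sources and conjugation on the targets. Both have stable left inverses \cite{J,Mi}.

Let $\iota:A\to\Sigma\CP^{n-1}_+\simeq A\vee S^1$ be the inclusion, and put $\e=\rho\circ\iota$ and $\e_i=\e|_{A_i}$. The map $\e$ lifts to $\SU(n)$, whose Pontrjagin ring is the exterior algebra on $H_*(A)$. It is the clutching function of a rank $n$ bundle $\xi$ on $\Sigma A$, whose reduced Chern character is $\pm\Sigma^2(e^y-1)$ for a generator $y$ of $H^2(\CP^{n-1};\Z)$.

The next lemma is a form of the retractile argument of \cite{CN,Th}. A $k$-fold Samelson product means a right-nested one with $k$ entries.

\begin{lemma}\label{generate}
Let $n\le(p-1)^2+1$. If the $(k+1)$-fold Samelson product of $\e$ is trivial, then $\nil\SU(n)\p\le k$.
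\end{lemma}

\begin{proof}
The number $r_i$ of cells of $A_i$ is less than $p$. Let $\nu:\Pi=\prod_iA_i^{r_i}\to\SU(n)$ be the product of the maps $\e_i$. For $0\le j_i\le r_i$, not all zero, $\Sigma\bigwedge_iA_i^{\wedge j_i}$ is a wedge summand of $\Sigma\Pi$. The group permuting equal factors has order prime to $p$, so averaging splits off a summand with homology $\Sigma\bigotimes_i\bigwedge^{j_i}H_*(A_i)$. On the wedge of these summands $\Sigma\nu$ is a homology isomorphism. Hence $\Sigma\nu$ has a right homotopy inverse, and so does $\Sigma\nu^{k+1}$.

Since $\SU(n)$ is a loop space, it now suffices to show that $\gamma_k\circ\nu^{k+1}$ is trivial. This class lies in the $(k+1)$-st lower central term of the subgroup of $[\Pi^{k+1},\SU(n)]$ generated by the projections followed by the $\e_i$. That term is normally generated by the $(k+1)$-fold commutators of generators, and these factor through the given Samelson product.
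\end{proof}

Let $N$ be a based $\U(n)$-space, and let $\alpha:B\to\U(n)$ and $\varphi:\Sigma Y\to N$ be maps. In the group $[\Sigma(B_+\wedge Y),N]$, the difference of $(b,x)\mapsto\alpha(b)\varphi(x)$ and $(b,x)\mapsto\varphi(x)$ comes from a unique class
$$\alpha\cdot\varphi\in[\Sigma B\wedge Y,N].$$
This operation is natural for equivariant maps of $N$, and it is biadditive if $B$ and $Y$ are co-H-spaces. Its stable class is $\alpha_N\circ(1\wedge\varphi)$, where the stable map $\alpha_N:B\wedge N\to N$ is the difference of the action and the projection.

If $N$ is $\U(n)$ or $\U$ with the conjugation action, the group structure is also given by pointwise multiplication, so $\alpha\cdot\varphi=\br{\alpha,\varphi}$. The connecting homomorphism $\delta:[\Sigma Y,W]\to[Y,\U(n)]$ is compatible with conjugation. Hence, for $N=W$,
\begin{equation}\label{delta}
\delta(\alpha\cdot\varphi)=\br{\alpha,\delta\varphi}.
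\end{equation}

The following lift of the commutator goes back to Bott \cite{B} and to Hamanaka and Kono \cite{HK}. We write $H^*(M)=z^n\F_p[z]$ and omit suspensions in cohomology.

\begin{lemma}\label{mu}
There is a map $\mu:\Sigma A\wedge A\to\Sigma M$ such that $\delta(\rho\circ\mu)=\br{\e,\e}$ and
$$\mu^*(z^k)=\pm\sum_{i+j=k-1}y^i\otimes y^j\qquad(k\ge n,\ 1\le i,j\le n-1).$$
\end{lemma}

\begin{proof}
Up to sign, the adjoint of $\br{\e,\e}$ is the Whitehead product $\Sigma A\wedge A\to\Sigma A\vee\Sigma A\to B\U(n)$. The first map has cofibre $\Sigma A\times\Sigma A$. The bundle $\xi\times\xi$ therefore gives a null homotopy in $B\U$, and so a lift to $W$. The generator of degree $2k+1$ of $H^*(W)$ restricts to $\pm z^k$ and transgresses to the Chern class $c_{k+1}$. Its pullback thus corresponds to $c_{k+1}(\xi\times\xi)$. This is the stated sum, because $c_{i+1}(\xi)=(-1)^iy^i$ up to a sign independent of $i$. Finally, the lift compresses into $\Sigma M$, since $(W,\Sigma M)$ is $(4n+3)$-connected.
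\end{proof}

For $s\ge1$ let $\tilde f_s=\e\cdot(\cdots(\e\cdot(\rho\circ\mu))\cdots)\in[\Sigma A^{\wedge(s+2)},W]$, where $\e$ acts $s$ times. By \eqref{delta}, $\delta\tilde f_s$ is the $(s+2)$-fold Samelson product of $\e$. The stable left inverse of $\rho$ carries $\tilde f_s$ to the stable map
$$f_s=\e_M\circ(1\wedge\e_M)\circ\cdots\circ(1\wedge\e_M)\circ(1\wedge\mu):A^{\wedge(s+2)}\to M.$$
The comparison of $W$ with $M$ is classical in the metastable range; see \cite{J}, and \cite{CHO} for a recent use. At an odd prime it extends much further.

\begin{proposition}\label{stable}
Let $p$ be odd.
\begin{enumerate}
\item If $s+2\le p$ and $f_s=0$, then the $(s+2)$-fold Samelson product of $\e$ is trivial.
\item If $1\le s\le2p-3$ and $f_s$ is nontrivial on $Y=A_{i_1}\wedge\cdots\wedge A_{i_{s+2}}$, then the Samelson product of $\e_{i_1},\ldots,\e_{i_{s+2}}$ is nontrivial.
\end{enumerate}
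\end{proposition}

\begin{proof}
1. Let $r:W\to Q\Sigma M$ be adjoint to the stable left inverse. It is onto in cohomology, because the indecomposables of $H^*(W)$ restrict isomorphically to $\Sigma M$. By \cite{CLM}, $H_*(Q\Sigma M)$ is the exterior algebra on $H_*(\Sigma M)$ below degree $2p(n+1)-2$, where $\beta Q^{n+1}$ of the bottom class appears. So $r^*$ is bijective below this degree, and $r$ is $(2p(n+1)-3)$-connected. As $\dim\Sigma A^{\wedge(s+2)}\le p(2n-1)+1$, we get $\tilde f_s=0$.

2. Let $f\ne0$ be the restriction of $\tilde f_s$ to $\Sigma Y$, and suppose $\delta f=0$. Then $f$ comes from $[\Sigma Y,\U]=\tilde K^0(\Sigma^2Y)$. This group vanishes for $s$ odd, so $s$ is even.

Complete at $p$, and let $\zeta\in\Z_p$ be a primitive $(p-1)$-st root of unity. The Adams operation $\psi=\psi^\zeta$ of Sullivan \cite{S} is a self-map of the fibration $W\to B\U(n)\to B\U$. The based action of $\U(n)$ on $W$ is determined by this fibration, its Borel construction being $B\U(n)\times_{B\U}B\U(n)$. Hence $\psi(\alpha\cdot\varphi)=\psi\alpha\cdot\psi\varphi$.

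Since $[A_i,\U(n)]=\tilde K^0(\Sigma A_i)$, we have $\psi\e_i=\zeta^{i+1}\e_i$. So, on $\Sigma A_i\wedge A_j$, the class $\psi(\rho\mu)-\zeta^{i+j+2}\rho\mu$ is killed by $\delta$ and comes from $\U$. Such a class is annihilated by every $\alpha\cdot-$, as $\U$ is homotopy commutative. It follows that $\psi f=\zeta^af$ for $a=\sum_j(i_j+1)$.

On the other hand, the cells of $\Sigma^2Y$ have dimension $\equiv2a-s\bmod2(p-1)$, so $\psi$ acts on $\tilde K^0(\Sigma^2Y)$ as $\zeta^{a-s/2}$. Since $0<s/2<p-1$, the number $\zeta^a-\zeta^{a-s/2}$ is a unit. Thus $f=0$, a contradiction.
\end{proof}

The $\U(n)$-space $M$ is the Thom space of $\mathrm{Hom}(L,\C^n)$ over $\CP^\infty$, where $L$ is the tautological bundle. Let $E_\xi$ be the Thom spectrum of $\mathrm{Hom}(L,\xi)$ over $\Sigma A\times\CP^\infty$. The clutching construction gives a cofibre sequence
\begin{equation}\label{Thom}
A\wedge M\xrightarrow{\pm\e_M}M\longrightarrow E_\xi.
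\end{equation}
Since $\xi$ extends over $\Sigma^2\CP^\infty$ as a virtual bundle, $\e_M$ extends over $\Sigma\CP^\infty\wedge M$. By parity, this extension is zero in $BP$-homology, and so it has positive Adams--Novikov filtration.

\section{The Adams--Novikov spectral sequence}

Our reference for this section is \cite{Ra}. A spectrum is called \emph{even} if it is bounded below, is of finite type and has only even cells. The \emph{weight} of a cell or of an element is half of its degree. Fix $h\ge0$, let $I=(p,v_1,v_2,\ldots)$, and put
$$m=p^{h+1}-1,\qquad\Gamma=BP_*BP/(t_1,\ldots,t_h),\qquad\Lambda=\F_p[P]/(P^p).$$
Here $\Lambda$ is the dual of the quotient $\F_p[t_{h+1}]/(t_{h+1}^p)$ of $\Gamma/I$. On the cohomology of even spectra $P$ acts as a Milnor operation. It is a derivation with $Pz=z^{m+1}$ for a first Chern class $z$, and it is the first reduced power if $h=0$. On the Thom class of a complex bundle it is multiplication by the $m$-th power sum $s_m$ of the Chern roots.

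A graded $\Lambda$-module is a sum of shifts of the modules $V_\ell=\Lambda/(P^\ell)$, $1\le\ell\le p$, of which only $V_p$ is free. The \emph{centre} of such a summand is the mean of its lowest and highest weights. Suppose that $V_\ell$, $\ell<p$, occurs in homology with lowest weight $b$. The periodic resolution shows that
\begin{equation}\label{period}
\Ext_\Lambda^\sigma(\F_p,V_\ell)\text{ lies in weight }
\begin{cases}b+jpm&\text{if }\sigma=2j,\\ b+(jp+\ell)m&\text{if }\sigma=2j+1.\end{cases}
\end{equation}
If the centre is $C$, this weight is at least $C+\frac12\sigma pm-\frac12(p-2)m$.

\begin{lemma}\label{centre}
The centre of a non-free summand of $V_a\otimes V_b$ is the sum of the centres of $V_a$ and $V_b$.
\end{lemma}

\begin{proof}
For $a<p$ we have $V_2\otimes V_a\cong V_{a+1}\oplus V_{a-1}$, and the two summands have the same centre. A tensor product with a free module is free. By induction, all non-free summands of $V_2^{\otimes k}$ are centred at its middle weight, and $V_a$ is a summand of $V_2^{\otimes(a-1)}$. The lemma follows.
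\end{proof}

\begin{lemma}\label{modI}
Let $T$ be even. If $\Ext_\Gamma^{\sigma,2t}(BP_*,BP_*T)\ne0$, then $\Ext_{\Gamma/I}^{\sigma,2t'}(\F_p,H_*T)\ne0$ for some $t'\le t$.
\end{lemma}

\begin{proof}
The first group is finitely generated, so the corresponding group for $BP_*T/p$ is nonzero. Filter $BP_*/p$ by the powers of $I$, and filter each quotient by degree. This gives a filtration of $BP_*T/p$ which is finite in each degree and whose quotients are sums of upward shifts of $H_*T$.
\end{proof}

\begin{proposition}\label{line}
Let $p$ be odd and $h=0$. Let $T$ be even with cells of weight $\ge b$, and suppose that the non-free summands of $H_*T$ have centres $\ge C$. If $\Ext_\Gamma^{\sigma,2t}(BP_*,BP_*T)\ne0$ with $\sigma\ge3$ and $t-b<p^2(p-1)$, then
$$2t\ge2C+\sigma p(p-1)-(p-1)(p-2).$$
\end{proposition}

\begin{proof}
By Lemma \ref{modI} we may work over $\Gamma/I$. In weights below $p^2(p-1)$ it agrees with $\Gamma_2=\F_p[t_1,t_2]/(t_1^{p^2},t_2^p)$. Put $\Gamma_1=\Gamma_2/(t_1^p)$, and apply the Cartan--Eilenberg spectral sequences of the extensions
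$$\F_p[t_1^p]/(t_1^{p^2})\to\Gamma_2\to\Gamma_1,\qquad\F_p[t_2]/(t_2^p)\to\Gamma_1\to\F_p[t_1]/(t_1^p).$$
In our range, the cohomology of each Hopf algebra on the left is spanned by $1$ and one class of cohomological degree $1$ and weight at least $p(p-1)$. So, for some $j\le2$, the group $\Ext_\Lambda^{\sigma-j}(\F_p,H_*T)$ is nonzero in a weight at most $t-jp(p-1)$. Since $\sigma-j\ge1$, only non-free summands contribute, and the estimate following \eqref{period} gives the inequality.
\end{proof}

\begin{proposition}\label{first}
Let $p$ and $h$ be arbitrary, and let $T$ be even with cells of weight $\ge0$. If $\sigma\ge2$ and $2t-\sigma\le2pm-2$, then $\Ext_\Gamma^{\sigma,2t}(BP_*,BP_*T)=0$ unless $(\sigma,t)=(2,pm)$. The remaining group also vanishes if $H_0T\subset\im P^{p-1}$.
\end{proposition}

\begin{proof}
The cobar complex vanishes unless $t\ge\sigma m$. We may thus assume $\sigma\le p$, and then $t<pm+p-1\le(p+1)m$. The weight of $t_{h+2}$ is $pm+p-1$. So, in weights $\le t$, the cobar complex of $H_*T$ over $\Gamma/I$ differs from the one over the dual of $\Lambda$ only by the $1$-cocycles $t_{h+1}^p\otimes x$. Their cohomology groups agree for $\sigma\ge2$. Now apply Lemma \ref{modI} and \eqref{period}.
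\end{proof}

\section{Lie groups}

In the first three subsections $p\ge5$ and $h=0$.

\subsection{Upper bounds for $\SU(n)$}

\begin{lemma}\label{three}
If $3n\le p(p-1)$, then $\nil\SU(n)\p\le3$.
\end{lemma}

\begin{proof}
The cells of $A^{\wedge4}$ are even, of dimension at most $8n-4$. Those of $M$ are even, of dimension at least $2n$. The positive even $p$-local stable stems vanish below $2p(p-1)-2$, and this exceeds $6n-4$. Hence the group of stable maps $A^{\wedge4}\to M$ is torsion free. Since $\e_M$ is rationally trivial, $f_2=0$. Apply Proposition \ref{stable} and Lemma \ref{generate}.
\end{proof}

For longer products, the non-free summands near the top of a truncated projective space would spoil the estimate of Proposition \ref{line}. We remove them by adding cells.

\begin{lemma}\label{enlarge}
The inclusion $\CP_a^b\to\CP_a^\infty$ factors stably through a finite even spectrum whose cells have weight $\le b+(p-1)^2$ and whose non-free homology summands have centres $\le\frac12(a+b+p-2)$.
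\end{lemma}

\begin{proof}
We treat each of the $p-1$ wedge summands separately. As $Py^j=jy^{j+p-1}$, its monomials form consecutive strings under $P$, each ending at an exponent divisible by $p$. The first string begins in weight $\le a+p-2$, and all later strings have length $p$. Take the cells of weight $\le b$. If the last of them belongs to a later string, add the rest of that string. Only the part of the first string in weights $\le b$ can then be non-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SU}, 3]
Let $k=s+1$ be the asserted bound. Then $3\le k\le\frac{p-1}2$ and
\begin{equation}\label{k}
k\,(p(p-2)-n)\ge2p(p-2).
\end{equation}
If $k=3$, Lemma \ref{three} applies. So let $s\ge3$. By Proposition \ref{stable} and Lemma \ref{generate}, it suffices to show $f_s=0$.

Let $B'$ and $M'$ be the spectra given by Lemma \ref{enlarge} for $\CP_1^{n-1}$ and $\CP_n^{2n-1}$. The stable map $\mu$ compresses into $\CP_n^{2n-1}$, and $\e_M$ extends over $\Sigma\CP^\infty\wedge M$. Hence $f_s$ factors through a map $(\Sigma B')^{\wedge s}\wedge M'\to M$ of filtration at least $s$. We regard it as an element of $\pi_sT$, where
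$$T=D\bigl((B')^{\wedge s}\wedge M'\bigr)\wedge M$$
and $D$ is the Spanier--Whitehead dual. If it is nonzero, then $\Ext_\Gamma^{\sigma,2t}(BP_*,BP_*T)\ne0$ for some $\sigma\ge s$ and $2t=\sigma+s$.

The cells of $T$ have weight at least $b=-k(n-1+(p-1)^2)$. We have $\frac s2-b<p(p-1)(p-3)$, and the cobar complex shows that $t-b\ge\sigma(p-1)$. As $t-b=\frac\sigma2+\frac s2-b$, these give
$$t-b\le\tfrac{2p-2}{2p-3}\left(\tfrac s2-b\right)<p^2(p-1).$$
All summands of $H_*M$ have centres $\ge n$. By Lemma \ref{centre}, Proposition \ref{line} therefore applies with
$$2C=2n-s(n+p-2)-(3n+p-3)=1-k(n+p-2).$$
Using $\sigma\ge s$, we obtain
$$2s\ge1-k(n+p-2)+sp(p-1)-(p-1)(p-2).$$
This rearranges to $k(p(p-2)-n)\le2p(p-2)-1$, contrary to \eqref{k}.
\end{proof}

\subsection{Lower bounds for $\SU(n)$}

For a $\Lambda$-module $N$, write $\mathcal H^\sigma(N)=\Ext_\Lambda^\sigma(\F_p,N)$. Then
$$\mathcal H^1(N)=\ker P^{p-1}/\im P,\qquad\mathcal H^{2j}(N)=\ker P/\im P^{p-1}\quad(j\ge1),$$
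and the cross product of even classes is given by the tensor product of representatives.

Let $S^d(x)$ be the space of forms of degree $d$ in two variables $x,\bar x$, with $P=\bar x\,\partial/\partial x$. For $d<p$ it is isomorphic to $V_{d+1}$. Setting $\bar z=z^p$ identifies $S^d(z)$ with the string generated by $z^d$ in $\F_p[z]$, which is a direct summand.

\begin{proposition}\label{lower}
Let $u,c,w,s$ be positive integers, and put $\ell=p-1-w$. Suppose that
$$up\le n\le(u+c)p,\qquad c<\ell\le u,\qquad(s+1)w\le2p-4-2c.$$
Then some $(s+2)$-fold Samelson product of the maps $\e_i$ is nontrivial. If $u$ and $w$ are even and $c$ is odd, all the indices $i$ may be taken odd.
\end{proposition}

\begin{proof}
The map $f_s$ is represented in filtration $s$ of the Adams--Novikov spectral sequence by the Yoneda product of $\mu_*$ and $s$ extensions coming from \eqref{Thom}. Its source and target are wedges of spectra with cells in a single residue class modulo $2(p-1)$. So $d_r=0$ for $r<2p-1$, and no differential hits filtration $s\le2p-7$. By Proposition \ref{stable}, it is enough to show that the product is nonzero in $\Ext_\Lambda^s(H^*M,H^*A^{\wedge(s+2)})$, keeping track of the summands used.

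The power sum $s_{p-1}$ of $\mathrm{Hom}(L,\xi)$ is $nz^{p-1}\pm\Sigma^2\tau$, where
$$\tau=(y+z)^{p-2}-z^{p-2}.$$
Thus, over $\Lambda$, the extension \eqref{Thom} is multiplication by $\pm[\tau]\in\mathcal H^1(H^*A\otimes\F_p[z])$. Put $K=(u+c)p\ge n$. Since $Pz^K=0$, we may evaluate the product on $z^K$. The result is, up to sign,
$$\Theta=(1\otimes\mu^*)\bigl([\tau_1]\cdots[\tau_s]\,z^K\bigr)\in\mathcal H^s\bigl((H^*A)^{\otimes(s+2)}\bigr),$$
where $\tau_j$ involves the $j$-th copy of $H^*A$. We shall map $\Theta$ to a class which is visibly nonzero.

Put $E=\min\{\ell-1-c,\,sw\}$. The hypotheses give
\begin{equation}\label{E}
E+c\le\ell-1,\qquad sw-E+c\le p-2.
\end{equation}
Write $E=e_1+\cdots+e_s$, where, for some $q$, we have $e_j=w$ for $j<q$, $0\le e_q\le w$, and $e_j=0$ for $j>q$.

We begin with the first $s$ factors. Let $0\le e\le w$. The string generated by $y^{p-2-e}$ in $H^*A$ has length at least $\ell$, because $p-2-e\ge\ell-1$ and $\ell p\le n$. Projection onto its first $\ell$ terms is a $\Lambda$-map $H^*A\to V_\ell$. It carries $\tau$ to a unit multiple of $1\otimes z^e\in V_\ell\otimes S^e(z)$. Next, there is an exact sequence
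$$0\to S^w(x)\to\Lambda\to V_\ell\to0,\qquad x^w\mapsto P^\ell.$$
Its connecting homomorphism $\mathcal H^1\to\mathcal H^2$ carries $1\otimes z^e$ to
\begin{align*}
P^{p-1}(1\otimes z^e)&=\sum_a(-1)^a\,\frac{w!}{a!}\,x^a\bar x^{w-a}\cdot\frac{e!}{(e-a)!}\,z^{e-a}\bar z^a\\
&=w!\,\bar x^{w-e}(\bar xz-x\bar z)^e.
\end{align*}
We apply these two operations to the $j$-th factor with $e=e_j$, for each $j\le s$.

On the last factor we take the coefficient of $y^{up-1}$. This is a $\Lambda$-map, as $Py^{up-p}=0$. By Lemma \ref{mu}, its composite with $\mu^*$ sends $z^{K+E}$ to $\pm y^{cp+E}$ in the remaining factor. Rename the variable of that factor $z$. The composite then sends $z^Kg$ to $\pm\bar z^cg$ for all $g\in S^E(z)$. By \eqref{E}, $S^{E+c}(z)$ is a direct summand of $H^*A$, and we project onto it. Altogether, $\Theta$ is carried to a unit multiple of the class of
$$v=\bar z^c\prod_{j=1}^s\bar x_j^{\,w-e_j}(\bar x_jz-x_j\bar z)^{e_j}$$
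in $\mathcal H^{2s}\bigl(\bigotimes_jS^w(x_j)\otimes S^{E+c}(z)\bigr)$.

It remains to show $v\notin\im P^{p-1}$. Identifying pairs of variables commutes with $P$, and so does Cayley's operator $\Omega=\partial_{\bar x}\partial_z-\partial_x\partial_{\bar z}$. For $\Delta=\bar xz-x\bar z$, differentiation gives
$$\Omega(\bar x^a\bar z^c\Delta^i)=i\,(i+1+a+c)\,\bar x^a\bar z^c\Delta^{i-1}.$$
Identify the first $q$ pairs $(x_j,\bar x_j)$ with $(x,\bar x)$. Then $v$ becomes $\bar x^a\bar z^c\Delta^E\prod_{j>q}\bar x_j^w$ with $a=w-e_q$. Apply $\Omega^E$. All the factors which appear are units, since $E+1+a+c\le\ell+w=p-1$. Finally, identify all the remaining pairs. We obtain a nonzero element of $S^{sw-E+c}(x)$, a module on which $P^{p-1}=0$ by \eqref{E}. Hence $\Theta\ne0$.

The summands used have indices $p-2-e_j$, $E+c$ and $up-1$. Under the parity assumption, $E$ and the $e_j$ are even, so these indices are odd.
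\end{proof}

\begin{proof}[Proof of Theorem \ref{SU}, 1, 2 and 4]
For 4, apply Proposition \ref{lower} with $u=\lfloor n/p\rfloor$, $c=1$ and $s+1=\lfloor(2p-6)/w\rfloor$. Here $\ell=\min\{u,p-2\}\ge2$, and $s\ge1$ since $w\le p-3$. In particular the class is at least $3$, so Lemma \ref{three} gives 1.

In 2, the inequality $N_{k-1}+3p\le N_k$ forces $3k(k-1)\le2(p-2)$, whence $N_k\le p(p-6)$. So the class is at most $k$ by 3. Moreover,
$$w=p-1-\lfloor n/p\rfloor<p-3-\frac{N_{k-1}}p=\frac{2p-4}{k-1}-1\le\frac{2p-6}{k-1},$$
so it is at least $k$ by 4.
\end{proof}

\subsection{$\Sp(n/2)$ and $\Spin(n+1)$}

Let $n$ be even. At odd primes these two groups are equivalent as loop spaces \cite{F}, and $\Sp(n/2)\to\SU(n)$ has a left homotopy inverse \cite{Ha}. Thus
\begin{equation}\label{Sp1}
\nil\Spin(n+1)\p=\nil\Sp(n/2)\p\le\nil\SU(n)\p.
\end{equation}
For odd $i$, the cells of $A_i$ have dimension $\equiv3\bmod4$ and lie in the stable range. So $[A_i,\Sp(n/2)]=[A_i,\Sp]\cong[A_i,\U]$, and $\e_i$ lifts to $\Sp(n/2)$. For $p\ge7$ and $n\ge4p$, apply Proposition \ref{lower} with $u=2\lfloor n/2p\rfloor$, $c=3$ and $w=\max\{p-1-u,2\}$. This gives
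\begin{equation}\label{Sp2}
\nil\Sp(n/2)\p\ge1+\lfloor(2p-10)/w\rfloor.
\end{equation}

\begin{proof}[Proof of Corollary \ref{limit}]
If $x<1$, the fractions in statements 3 and 4 of Theorem \ref{SU} and in \eqref{Sp2} all tend to $2/(1-x)$. If $x\ge1$, the last two tend to infinity. The corollary follows from \eqref{Sp1}.
\end{proof}

\subsection{$\SU(n)$ of arbitrary rank}

Now let $p$ be any prime, let $h\ge1$, and recall that $m=p^{h+1}-1$. Sparseness of the spectral sequence for the sphere only protects products of length about $2p$. To detect longer ones we use a spectrum whose $E_2$-term has much wider gaps.

Let $R$ be Ravenel's spectrum $X(m)$, the Thom spectrum of $\Omega\SU(m)\to\Omega\SU\simeq B\U$ \cite{DHS,Ra}. It is an $E_2$-ring spectrum, and $R\to MU$ is $(2m-1)$-connected. Write $\pi_*MU=BP_*[x_i\mid i\ne p^j-1]$. Then $BP_*R$ is the $BP_*$-subalgebra of $BP_*MU$ generated in weights less than $m$, that is,
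$$BP_*R=BP_*[t_1,\ldots,t_h][x_i\mid i<m,\ i\ne p^j-1].$$
By change of rings \cite[\S7.1]{Ra}, the Adams--Novikov $E_2$-term of $R\wedge T$ is
\begin{equation}\label{E2}
\Ext_\Gamma(BP_*,BP_*T)\otimes\Z_{(p)}[x_i\mid i<m,\ i\ne p^j-1].
\end{equation}

In $\Gamma$, the element $t=t_{h+1}$ is primitive and $\eta_Rv_{h+1}=v_{h+1}+pt$. Proposition \ref{first} and \eqref{E2} therefore give the following facts. The odd homotopy groups of $R$ vanish below degree $2m-1$. The group $\pi_{2m-1}R$ is $\Z/p$, generated by a class $\chi$ detected by $[t]$. The cocycle $\sum_{0<i<p}\frac1p\binom pi[t^i|t^{p-i}]$ detects a class $\beta\in\pi_{2pm-2}R$.

Classes of this kind are central to \cite{DHS}. We need to know that they are not nilpotent too soon. The degree count below was suggested by the Snaith grading used in \cite{MRS}.

\begin{lemma}\label{gap}
If $(p+1)k<m$, then $\chi\beta^k\ne0$.
\end{lemma}

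\begin{proof}
Let $\bar R$ be the tensor product over $R$ of the modules $R/x$, where $x$ runs through $p,v_1,\ldots,v_h$ and the $x_i$ with $i<m$. These form a regular sequence in $BP_*R$. So, for $I_{h+1}=(p,v_1,\ldots,v_h)$, we have $BP_*\bar R=(BP_*/I_{h+1})[t_1,\ldots,t_h]$, and the $E_2$-term of $\bar R$ is $\Ext_\Gamma(BP_*,BP_*/I_{h+1})$. The class representing $\chi\beta^k$ is nonzero there, since it maps to a generator of $\Ext_\Lambda^{2k+1}(\F_p,\F_p)$. Its weight is $m(pk+1)$, so a differential hitting it would start in a weight $m(pk+1)-i$ with $1\le i\le k$.

The cobar complex is spanned by monomials in the $v_j$ and $t_j$ with $j>h$. Their weights $p^j-1$ lie in $[ma,(m+1)a]$ for $a=p^{j-h-1}$. Hence the whole complex is concentrated in the weights $\bigcup_{a\ge0}[ma,(m+1)a]$. But
$$(m+1)pk<m(pk+1)-i<m(pk+1)$$
by hypothesis, so the source of the differential is zero.
\end{proof}

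The action of $\e_{-1}$ on the one-point compactification of $\C^n$ gives a stable map $J:A_{-1}\to S^0$.

\begin{lemma}\label{omega}
If $n\ge(p-1)m$, then $\beta=(1\wedge J)_*\omega$ for some $\omega\in\pi_*(R\wedge A_{-1})$.
\end{lemma}

\begin{proof}
The cofibre $T$ of $J$ is the Thom spectrum of $\xi-n$ over $\Sigma A_{-1}$. Its Thom class $U$ satisfies $PU=\pm m\,y^{m-1}U$, and so
$$P^{p-1}U=\pm m\prod_{a=1}^{p-2}(am-1)\cdot y^{(p-1)m-1}U.$$
This is nonzero, as $m\equiv-1\bmod p$ and $(p-1)m\le n$. Dually, $H_0T\subset\im P^{p-1}$. The image of $\beta$ in $\pi_{2pm-2}(R\wedge T)$ has filtration at least $2$. It therefore vanishes by Proposition \ref{first} and \eqref{E2}.
\end{proof}

\begin{proposition}\label{long}
Let $e$ divide both $p-1$ and $n$, and let $n\ge p^3$. Then there is a nontrivial Samelson product in $\U(n)$ with more than $n/p^3$ entries, each of the form $\e_i$ with $i\equiv-1\bmod e$.
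\end{proposition}

\begin{proof}
Take the largest $h$ with $(p-1)m\le n$. Then $h\ge1$. Put $k=\lfloor\frac{m-1}{p+1}\rfloor$. By maximality and $m\ge p^2-1$,
$$n<(p-1)(pm+p-1)\le\frac{p^3m}{p+1}\le p^3(k+1).$$
Choose $d\in\{n+e-1,\,n+2e-1\}$ with $d\not\equiv-1\bmod p$, and put $j=d-m$. Then $0\le d-n<m$, $0<j<n$ and $p\nmid j$. We show that the product with $k$ entries $\e_{-1}$ and last entry $\e_d$ is nontrivial.

Consider the connecting map and the collapse
$$\partial:\CP_n^d\to\Sigma\CP_+^{n-1},\qquad\kappa:\CP_n^d\to S^{2d}.$$
Both are $\U(n)$-equivariant, where $S^{2d}$ is the compactification of $\C^n\oplus\C^{d-n}$. The vanishing of the odd homotopy groups of $R$ below degree $2m-1$ has three consequences.
\begin{enumerate}
\item There is $x\in\pi_{2d}(R\wedge\CP_n^d)$ with $\kappa_*x=1$.
\item The unit on the bottom cell extends to a class $\theta\in R^{2j}(\CP_j^{n-1})$. We also write $\theta$ for its pullback to $\CP_+^{n-1}$.
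\item $\partial^*\theta$ vanishes on $\CP_n^{d-1}$, so $\partial^*\theta=\kappa^*\chi'$ for some $\chi'\in\pi_{2m-1}R$.
\end{enumerate}
In 3 we may use the connecting map to $\Sigma\CP_j^{n-1}$. So if $\chi'=0$, then $\theta$ extends over $\CP_j^d$, and $z^j\in H^*(\CP_j^d)$ is pulled back from the Thom class of $R$. That class is killed by $P$, because $H_{2m}(\Omega\SU(m))$ is decomposable and so $s_m=0$. But $Pz^j=jz^d\ne0$. Hence $\chi'$ is a unit multiple of $\chi$.

For a based $\U(n)$-space $N$, multiplication by $\omega$ followed by $(\e_{-1})_N$ is an operator on $\pi_*(R\wedge N)$, which we again call $\omega$. It commutes with equivariant maps. On $S^{2d}$ it is multiplication by $\beta$, by Lemma \ref{omega}. Thus Lemma \ref{gap} gives
$$\theta(\omega^k\partial_*x)=(\partial^*\theta)(\omega^kx)=\pm\chi'\beta^k\ne0.$$

We may take $x$ in the wedge summand of index $d$. The $S^1$-component of $\partial$ is trivial, since $\CP_+^{n-1}\to S^0$ extends over $\CP_+^d$. So $\partial_*x$ comes from $\pi_*(R\wedge A_d)$ through $\iota$. It follows that $\e_{-1}\cdot(\cdots(\e_{-1}\cdot\iota)\cdots)$ is stably nontrivial on $A_{-1}^{\wedge k}\wedge A_d$. Its composite with $\rho$ is the required Samelson product, and this is nontrivial because $\rho$ has a stable left inverse.
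\end{proof}

Taking $e=1$ proves Theorem \ref{linear} for $\SU(n)$ at every prime, the case $n<p^3$ being trivial.

\section{Exotic $p$-compact groups}

Let $p$ be odd. For $r\mid e\mid p-1$ and $e\ge2$, let $X(e,r,l)$ be the $p$-compact group with Weyl group $G(e,r,l)$. Its degrees are $e,2e,\ldots,(l-1)e$ and $le/r$. The case $e=2$ gives the symplectic and spinor groups. We need the following description by homotopy fixed points; see also \cite{C} and \cite[\S2]{D}.

\begin{theorem}[Broto and M\o ller \cite{BM}]\label{fixed}\leavevmode
\begin{enumerate}
\item $X(e,1,l)\simeq(\U(el)\p)^{hC_e}$, where $C_e\subset\Z_p^\times$ acts by unstable Adams operations.
\item For $r>1$ and $l\ge2$, there is a homomorphism $X(e,1,l-1)\to X(e,r,l)$ which, as a map of spaces, is the inclusion of a direct factor.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume that $p$ is odd and $n_l\ge p^3$. The class of $X$ is at least that of its universal cover. By the classification \cite{AGMV}, this cover is a product of simply connected simple $p$-compact groups, and one of them has largest degree $n_l$. So we may assume that $X$ is simply connected and simple.

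The dihedral groups over $\mathbf Q_p$ have degrees at most $\max\{p+1,6\}$. The sporadic reflection groups have degrees at most $60$, and for $p=3$ the only one with a degree $\ge27$ is the Weyl group of $E_8$. As $(E_8)^\wedge_3$ is not homotopy commutative \cite{Mc}, its class is at least $2>30/27$. The groups $\SU(n)\p$ were treated above, so only the $X(e,r,l)$ remain.

Let $X=X(e,1,l)$ and $n=el=n_l$. Since $e$ is prime to $p$, the first part of Theorem \ref{fixed} gives $[A_i,X]=[A_i,\U(n)\p]^{C_e}$. An element $\zeta\in C_e$ multiplies $\e_i$ by $\zeta^{i+1}$, so $\e_i$ lifts to $X$ when $i\equiv-1\bmod e$. Proposition \ref{long} now yields $\nil X>n_l/p^3$.

Finally, let $X=X(e,r,l)$ with $r>1$. Then $n_l=e(l-1)$, and the second part of Theorem \ref{fixed} gives
$$\nil X\ge\nil X(e,1,l-1)>n_l/p^3.$$
This completes the proof.
\end{proof}

\end{document}
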